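# A short proof that the Kashiwara–Vergne Lie algebra embeds in its elliptic version

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusho, Komiyama, Raphael and Schneps constructed an embedding $\mathfrak{krv}\hookrightarrow\mathfrak{krv}_{ell}$ by mould theory, assuming a statement of Écalle. We give a short, unconditional and self-contained proof. Its main step computes the trace of a $2\times2$ matrix with one nonzero row. We also prove a converse, check that our map is theirs, and deduce their commutative diagram.

## 1. Statement and previous work

### Genus zero

Write $\operatorname{tr}$ for the projection from words to cyclic words. If $w\in\mathbb Q\langle x,y\rangle$ has no constant term, write $w=w_xx+w_yy$.

Let $\mathfrak{sder}$ consist of the derivations
$$E=E_{p,q}:\quad x\mapsto[x,p],\quad y\mapsto[y,q],\qquad [x,p]+[y,q]=0,$$
where $p,q$ are Lie polynomials whose terms have degree $\ge3$. The commutator $[E,E']$ corresponds to the pair
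$$\bigl(Ep'-E'p+[p,p'],\ \ Eq'-E'q+[q,q']\bigr).\tag{1}$$
Put $\operatorname{div}_0E=\operatorname{tr}(p_xx+q_yy)$. The Kashiwara–Vergne Lie algebra [AT], in degrees $\ge 3$, is
$$\mathfrak{krv}=\{E\in\mathfrak{sder}:\ \operatorname{div}_0E=\operatorname{tr}\bigl(h(x+y)-h(x)-h(y)\bigr)\text{ for some }h\in t^3\mathbb Q[t]\}.$$

### Genus one

Let $A=\mathbb Q\langle\langle a,b\rangle\rangle$, and let $L\subset A$ be the completed free Lie algebra. Derivations of $L$ are continuous and are extended to $A$. The *depth* is the degree in $b$ (in genus zero, the degree in $y$). Let $L_+\subset L$ be the part of positive depth. Let $\mathfrak{oder}$ be the Lie algebra of derivations $D$ with $D[a,b]=0$ and $Da,Db\in L_+$.

The *symbol* $\widehat w$ of $w\in A$ is defined in each depth $r$ by
$$a^{k_0}ba^{k_1}\cdots ba^{k_r}\longmapsto t_0^{k_0}t_1^{k_1}\cdots t_r^{k_r}.$$
We use the same notation for words in $x,y$.

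An element $f\in L_+$ is a series in the elements $\operatorname{ad}_a^k b$, whose symbols are $(t_0-t_1)^k$. So $\widehat f$ depends only on the differences $u_i=t_i-t_{i-1}$. Written in these variables, it is the mould $ma(f)$ of [FKRS]. We write all moulds as translation-invariant functions $M(t_0,\dots,t_r)$. Then:

* *push-invariance* means invariance under cyclic rotation of $t_0,\dots,t_r$;
* $swap(M)(v_1,\dots,v_r)=M(0,v_r,\dots,v_1)$;
* $\Delta$ is multiplication by the push-invariant polynomial $(t_1-t_0)\cdots(t_r-t_{r-1})(t_r-t_0)$.

Let $\sum_{\rm cyc}$ denote the sum over the $r$ rotations of $t_1,\dots,t_r$. The definition in [FKRS] reads as follows.

**Definition.** The space $\mathfrak{krv}_{ell}$ consists of the $f\in L_+$ such that $M=\Delta^{-1}\widehat f$ is push-invariant and $\sum_{\rm cyc}M(0,t_1,\dots,t_r)$ is a constant for each $r\ge2$.

These conditions are homogeneous for both degree and depth.

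**Main Theorem.**

1. *Each $f\in\mathfrak{krv}_{ell}$ equals $Da$ for a unique $D\in\mathfrak{oder}$. This identifies $\mathfrak{krv}_{ell}$ with a Lie subalgebra of $\mathfrak{oder}$.*
2. *There is an explicit injective Lie homomorphism $\Phi:\mathfrak{sder}\to\mathfrak{oder}$ which restricts to an embedding $\mathfrak{krv}\hookrightarrow\mathfrak{krv}_{ell}$.*
3. *Conversely, if $\Phi(E)\in\mathfrak{krv}_{ell}$, then $E\in\mathfrak{krv}$.*

### Known proofs

Parts 1 and 2 are the main elliptic results of [FKRS]. I know two routes to them.

The first is that of [FKRS]. It assumes Écalle's statement that $Ad_{ari}(pal)$ exchanges push-invariance with the senary relation, which Kawamura has since proved [Ka]. It also uses Écalle's fundamental identity, the symmetrality of $pal$, an analysis of cancelling poles, and a combinatorial appendix.

The second, and the simpler, combines two works. Alekseev, Kawazumi, Kuno and Naef [AKKN1, AKKN2] define a Lie algebra $\mathfrak{krv}^{(1,1)}$ by a divergence condition. Following Enriquez [En], they lift tangential automorphisms to genus one. They control the lift through the Jacobian group cocycle, with correction terms $\operatorname{tr}\log\frac{s}{e^s-1}$. As recorded in [RS, §1], this embeds $\mathfrak{krv}$ in $\mathfrak{krv}^{(1,1)}$. Raphael and Schneps [RS] then prove $\mathfrak{krv}^{(1,1)}\simeq\mathfrak{krv}_{ell}$ by comparing coefficients, with a case analysis on words.

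### What is new

The geometric idea, gluing two boundary circles of a pair of pants, comes from [En] and [AKKN1]. The simplification lies in the two verifications.

* We compute the divergence in a basis of the augmentation ideal that does not consist of Lie elements. In this basis the derivation has one nonzero row, and the change of basis contributes nothing. No group cocycle or correction term appears.
* One identity, (4) below, replaces the coefficient comparison of [RS].

Sections 2–4 prove the Main Theorem using only textbook facts about free Lie algebras. I have not seen part 3 stated before.

Section 5 is not needed for the Main Theorem. It shows that $\Phi$ is exactly the map of [FKRS] and derives their remaining theorems.

## 2. The divergence is a trace

The augmentation ideal $I\subset A$ is a free left $A$-module with basis $(a,b)$. Write $w=w_aa+w_bb$ for $w\in I$.

Let $e=(e_1,e_2)^T$ be any basis of $I$, and let $D$ be a derivation of $L$. Then $De=Je$ for a unique $2\times2$ matrix $J$ over $A$. Put
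$$\operatorname{div}_eD=\operatorname{Tr}J:=\operatorname{tr}(J_{11}+J_{22}).$$
For $e=(a,b)^T$ this is the usual divergence
$$\operatorname{div}D=\operatorname{tr}\bigl((Da)_a+(Db)_b\bigr).$$
This viewpoint is standard in Fox calculus; compare [AKKN2, T].

**Lemma 1.**

(i) $\operatorname{div}[D,D']=D\operatorname{div}D'-D'\operatorname{div}D$.

(ii) $\operatorname{div}(\operatorname{ad}w)=\operatorname{tr}w$ *for $w\in L$.*

(iii) *If $e_1=ca+db$ and $e_2=c^{-1}b$ with $c\in A^\times$ and $d\in A$, then $e$ is a basis and $\operatorname{div}_e=\operatorname{div}$.*

*Proof.* (i) The matrix of $[D,D']$ is $D(J')-D'(J)+[J',J]$, and $\operatorname{Tr}$ kills commutators.

(ii) We have $[w,a]_a+[w,b]_b=2w-aw_a-bw_b$, whose trace is $\operatorname{tr}w$.

(iii) The change of basis $P=\begin{pmatrix}c&d\\0&c^{-1}\end{pmatrix}$ is invertible and replaces $J$ by $PJP^{-1}+D(P)P^{-1}$. The last term has trace $\operatorname{tr}\bigl(D(c)c^{-1}-c^{-1}D(c)\bigr)=0$. ∎

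## 3. The conditions defining $\mathfrak{krv}_{ell}$

**Lemma 2.** *Let $w\in L_+$. Then $w=[a,k]$ for some $k\in L_+$ if and only if $\widehat w$ vanishes at $t_0=t_r$ in every depth $r$. The element $k$ is unique.*

*Proof.* The operator $\operatorname{ad}_a$ multiplies symbols by $t_0-t_r$. This proves the statement with $k\in A$ of positive depth. It remains to see that $k$ is primitive.

Since $w$ is primitive, the reduced coproduct of $k$ commutes with $a\otimes1+1\otimes a$. In bidepth $(i,j)\ne(0,0)$, this commutator multiplies symbols by the nonzero form $(t_0-t_i)+(t_0'-t_j')$. So the reduced coproduct vanishes. ∎

Cyclic words of depth $r\ge1$ also have symbols:
$$\tau_r(\operatorname{tr}w)=\sum_{\rm cyc}\widehat w(t_r,t_1,\dots,t_r).$$
The map $\tau_r$ sends $\operatorname{tr}(ba^{k_1}\cdots ba^{k_r})$ to $\sum_{\rm cyc}t_1^{k_1}\cdots t_r^{k_r}$. It is therefore well defined and injective in depth $r$. For example,
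$$\tau_r(\operatorname{tr}[b,a]^r)=r\,\Pi_r,\qquad \Pi_r=(t_1-t_r)(t_2-t_1)\cdots(t_r-t_{r-1}).\tag{2}$$
Note that $\Pi_1=0$, while $\Pi_r\neq0$ for $r\ge2$.

The next lemma recovers [S3, Lemma 2.1.1] and the main theorem of [RS].

**Lemma 3.** *The map $D\mapsto f=Da$ is a bijection from $\mathfrak{oder}$ onto the push-invariant elements of $L_+$. With $M=\Delta^{-1}\widehat f$, we have*
$$\tau_r(\operatorname{div}D)=\Pi_r\sum_{\rm cyc}M(0,t_1,\dots,t_r).\tag{3}$$
*Consequently $f\in\mathfrak{krv}_{ell}$ if and only if $\operatorname{div}D$ is the trace of a power series in $[a,b]$.*

*Proof.* Put $k=Db$. The condition $D[a,b]=0$ reads $[a,k]=[b,f]$. In depth $r+1$, the symbol of $[b,f]$ is
$$\widehat f(t_1,\dots,t_{r+1})-\widehat f(t_0,\dots,t_r).$$
So Lemma 2 gives the first claim.

Comparing the words ending in $b$ in $[a,k]=[b,f]$ gives $ak_b=bf_b-f$. Since $f=f_aa+f_bb$, this becomes
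$$f_aa+ak_b=bf_b-f_bb.\tag{4}$$
Take symbols in depth $r$ and set $t_0=t_r$. The left side becomes $t_r$ times the symbol of $f_a+k_b$. The right side becomes
$$\widehat f(t_1,\dots,t_r,0)-\widehat f(t_r,t_1,\dots,t_{r-1},0).$$
Divide by $t_r$, sum over rotations, and use push-invariance:
$$\tau_r(\operatorname{div}D)=\sum_{\rm cyc}\Bigl(\frac1{t_r}-\frac1{t_1}\Bigr)\widehat f(0,t_1,\dots,t_r).$$
By the definition of $\Delta$, this is (3).

Finally, $\operatorname{div}D$ has no part of depth $0$, because $k$ has depth $\ge2$. The last claim now follows from (2) and (3). ∎

## 4. Proof of the Main Theorem

**Part 1.** Elements of $\mathfrak{oder}$ kill every power series in $[a,b]$. By Lemmas 1(i) and 3, the bracket of two elements of $\mathfrak{krv}_{ell}$ has divergence $0$. It therefore lies in $\mathfrak{krv}_{ell}$.

**Part 2. Step 1: the map.** Put
$$\beta(t)=\frac t{1-e^{-t}},\qquad g=e^{-b},\qquad Z=\beta(\operatorname{ad}_b)a,\qquad X=-gZg^{-1},\qquad Y=[a,b].$$
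Then $X+Z=(1-e^{-\operatorname{ad}_b})Z=[b,a]$, so $X+Y+Z=0$. Let $\iota$ be the substitution $x\mapsto X$, $y\mapsto Y$. We also write $\bar w=\iota(w)$.

The elements $Z,b$ freely generate $L$ topologically. For $E=E_{p,q}$, define a derivation $\widetilde E$ of $L$ by $\widetilde EZ=0$ and $\widetilde Eb=\beta(\operatorname{ad}_b)\bar p$. The formula for the derivative of the exponential gives $\widetilde E(g)g^{-1}=-\beta(\operatorname{ad}_b)^{-1}\widetilde Eb$. Hence $\widetilde E$ is characterised by
$$\widetilde EZ=0,\qquad \widetilde Eg=-\bar p\,g.\tag{5}$$
It follows that $\widetilde EX=[X,\bar p]$. Thus $\widetilde E\iota=\iota E$, since this holds on $x$ and on $x+y$. Define
$$\Phi(E)=\widetilde E+\operatorname{ad}\bar q.$$
This derivation raises degrees and satisfies
$$\Phi(E)\,Y=0,\qquad \Phi(E)\,Z=[\bar q,Z].\tag{6}$$
In particular it lies in $\mathfrak{oder}$.

**Step 2: $\Phi$ is an injective homomorphism.** The commutator $[\widetilde E,\widetilde E']$ kills $Z$ and sends $g$ to $-\iota(Ep'-E'p+[p,p'])\,g$. Moreover,
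$$[\Phi(E),\Phi(E')]=[\widetilde E,\widetilde E']+\operatorname{ad}\iota\bigl(Eq'-E'q+[q,q']\bigr).$$
By (1) and (5), this is $\Phi([E,E'])$.

We have $X=-a+{}$terms of positive depth. So if $w\neq0$ has lowest depth $r$, then so does $\bar w$, and the symbol of $\bar w$ in depth $r$ is
$$(t_0-t_1)\cdots(t_{r-1}-t_r)\ \widehat w(-t_0,\dots,-t_r).\tag{7}$$
Hence $\iota$ is injective. If $\Phi(E)=0$, then (6) gives $[q,x+y]=0$. So $q=0$, and then $E=0$.

**Step 3: the divergence.** We claim that
$$\boxed{\ \operatorname{div}\Phi(E)=\iota(\operatorname{div}_0E).\ }\tag{8}$$
Put $s=1-g$. The only word of $\operatorname{ad}_b^na$ ending in $a$ is $b^na$. Therefore
$$Z=\beta(b)\,a+Z_b\,b,\qquad s=\beta(b)^{-1}\,b.$$
By Lemma 1(iii), we may compute $\operatorname{div}\widetilde E$ in the basis $(Z,s)$. Since $\widetilde EZ=0$, we need only the coefficient of $s$ in
$$\widetilde Es=\bar pg=\bar p-\bar ps.$$

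Work modulo the left ideal $AZ$. From $Xg=-gZ$ we get $X\equiv Xs$, and hence $Y\equiv-Xs$. Thus
$$\bar p=\iota(p_x)X+\iota(p_y)Y\equiv\iota(p_xx-p_yx)\,s.$$
Lie polynomials of degree $\ge2$ have trace zero, so Lemma 1(ii) gives
$$\operatorname{div}\Phi(E)=\operatorname{div}\widetilde E=\iota\operatorname{tr}(p_xx-p_yx).$$
Comparing the words ending in $y$ in $[x,p]+[y,q]=0$ gives $xp_y+yq_y=q$. Hence $-\operatorname{tr}(p_yx)=\operatorname{tr}(q_yy)$, which proves (8).

**Step 4: conclusion.** The element $X$ is conjugate to $-Z=X+Y$. So for every polynomial $h$,
$$\iota\operatorname{tr}\bigl(h(x+y)-h(x)-h(y)\bigr)=-\operatorname{tr}h([a,b]).\tag{9}$$
By (8), (9) and Lemma 3, $\Phi(\mathfrak{krv})\subset\mathfrak{krv}_{ell}$. This proves part 2.

**Part 3.** Suppose $\Phi(E)\in\mathfrak{krv}_{ell}$. The depth-one part of $\operatorname{tr}(x+y)^n$ is $n\operatorname{tr}(x^{n-1}y)$. So we can choose $h\in t^3\mathbb Q[t]$ such that
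$$w=\operatorname{div}_0E-\operatorname{tr}\bigl(h(x+y)-h(x)-h(y)\bigr)$$
has no part of depth one. Since $p$ and $q$ are Lie polynomials, $w$ also contains no term $\operatorname{tr}x^n$ or $\operatorname{tr}y^n$. By (8), (9) and Lemma 3, $\iota(w)$ is the trace of a series in $[a,b]$.

Suppose $w\ne0$, with lowest depth $r\ge2$. By (7),
$$\tau_r(\iota w)=(-1)^r\,\Pi_r\cdot\tau_r(w)(-t_1,\dots,-t_r).$$
By (2), $\tau_r(w)$ is constant. So the depth-$r$ part of $w$ is a nonzero multiple of $\operatorname{tr}y^r$, a contradiction. Hence $w=0$ and $E\in\mathfrak{krv}$. ∎

## 5. The other theorems of [FKRS]

This section concerns objects that are defined by mould theory, so it quotes their basic properties.

### 5.1. $\Phi$ is the map of [FKRS]

For a Lie polynomial $q$ with terms of degree $\ge3$, define $\varphi$ by $q(x,y)=\varphi(-x-y,-y)$. Thus $\bar q=\varphi(Z,[b,a])$. The map of [FKRS] sends $E_{p,q}$ to the mould
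$$\Gamma(\varphi)=\Delta\,Ad_{ari}(pal)^{-1}\,\widehat\varphi.$$

Moulds are now allowed to be quotients of power series in the $u_i$. Their product extends the product of symbols. The operators $dur$ and $dar$ multiply by $u_1+\dots+u_r$ and by $u_1\cdots u_r$ respectively. Adjoin $a$ to the algebra of moulds by the rule $[U,a]=dur\,U$. The resulting algebra contains $L$, and $dar$ extends to an automorphism of it with $a\mapsto a$ and $b\mapsto[b,a]$.

We use two standard facts.

**(M1)** [S2, §2.2; FK, §1]. For a mould $U$ of positive depth, $arit(U)$ is a depth-raising derivation. It commutes with $dur$, so it extends by $a\mapsto0$, and it sends $b$ to $[U,b]$. Moreover,
$$[arit(U),arit(V)]=-arit(ari(U,V)),\qquad ari(U,V)=arit(V)U-arit(U)V+[U,V].$$

**(M2)** [S2, Ch. 4; S3, (1.3.3)–(1.3.4)]. We have $dur(pal)=pal\cdot dupal$. Here, with $B_r$ the Bernoulli numbers and $B_1=-\frac12$,
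$$dar(dupal)(u_1,\dots,u_r)=\frac{B_r}{r!}\sum_{j=0}^{r-1}(-1)^j\binom{r-1}{j}u_{j+1}.$$

The last sum is the symbol of $(-1)^{r-1}\operatorname{ad}_b^ra$. So (M2) says that $dar(a-dupal)=Z$.

The following comparison is in the spirit of [S3], which treats $\varphi\in\mathfrak{ds}$.

**Proposition 4.** *For $D\in\mathfrak{oder}$, we have $DZ=[\bar q,Z]$ if and only if $\widehat{Da}=\Gamma(\varphi)$. Hence, by (6), $\Phi|_{\mathfrak{krv}}$ is the map of [FKRS].*

*Proof.* Put $\delta_U=\operatorname{ad}U-arit(U)$. By (M1),
$$\delta_Ua=[U,a],\qquad\delta_Ub=0,\qquad[\delta_U,\delta_V]=\delta_{ari(U,V)}.$$
Let $\lambda=\log_{ari}pal$. By definition this means that $pal=H_1$, where
$$H_0=1,\qquad \frac{d}{d\sigma}H_\sigma=arit(\lambda)H_\sigma+H_\sigma\lambda=\lambda H_\sigma-\delta_\lambda H_\sigma.$$
It follows that $a_\sigma=H_\sigma^{-1}aH_\sigma$ satisfies $\frac d{d\sigma}a_\sigma=-\delta_\lambda a_\sigma$. Therefore
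$$e^{-\delta_\lambda}a=pal^{-1}\,a\,pal=a-dupal,$$
where the inverse is taken for the product of moulds. So the automorphism $\Theta=dar\circ e^{-\delta_\lambda}$ sends $a$ to $Z$ and $b$ to $[b,a]$.

Put $U=Ad_{ari}(pal)^{-1}\widehat\varphi$. The derivation
$$\partial=dar\circ\delta_U\circ dar^{-1}=\Theta\circ\delta_{\widehat\varphi}\circ\Theta^{-1}$$
satisfies $\partial a=\Gamma(\varphi)$, $\partial[a,b]=0$ and $\partial Z=[\bar q,Z]$.

The difference $\varepsilon=\partial|_L-D$ kills $[a,b]$, so $dur(\varepsilon b)=[\varepsilon a,b]$. If $\varepsilon a=0$, then $\varepsilon b=0$, and so $\varepsilon Z=0$. If $\varepsilon a\neq0$ has lowest depth $r$, then $\varepsilon b$ has depth $>r$. In that case $\varepsilon Z$ agrees with $\varepsilon a$ in depth $r$, so $\varepsilon Z\ne0$. ∎

### 5.2. Cyclic sums and shuffle sums

**Lemma 5.** *Let $M$ be a push-invariant mould of depth $r\ge2$, let $S=swap(M)$, and let $c\in\mathbb Q$. Then*
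$$\sum_{\rm cyc}M(0,t_1,\dots,t_r)=c\iff\sum_{i=1}^rS(v_2,\dots,v_i,v_1,v_{i+1},\dots,v_r)=c.$$

*Proof.* Regard $M$ as a function of a cyclically ordered tuple. Let $N(t;t_1,\dots,t_r)$ be the sum of $M$ over the $r$ insertions of $t$ into the cycle $(t_1,\dots,t_r)$. The two sums are $N(0;t_1,\dots,t_r)$ and $N(v_1;0,v_r,\dots,v_2)$. By translation invariance, either equals $c$ exactly when $N=c$. ∎

Kawamura and Maesaka [KM] prove a non-linearised counterpart of this lemma.

In mould form, $\mathfrak{ls}$ consists of the polynomial alternal moulds that are even in depth one and have alternal swap. Such moulds are push-invariant [S2, Lemma 2.5.5]. The space $\mathfrak{lkrv}$ consists of the polynomial alternal push-invariant moulds whose cyclic sums above vanish for $r\ge2$. Both are taken in weight $\ge3$, with the $ari$ bracket.

**Corollary 6** ([FKRS]). *We have $\mathfrak{ls}\subset\mathfrak{lkrv}$, with equality in depths $1,2,3$.*

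*Proof.* For $c=0$, the right side of Lemma 5 is one of the alternality relations of $S$. For $r=2,3$ it is the only one. For $r=1$, push-invariance is evenness. ∎

### 5.3. The commutative diagram

The space $\mathfrak{ds}_{ell}$ consists of the $f\in L_+$ such that $\Delta^{-1}\widehat f$ is even in depth one and has alternal swap after adding a constant in each depth.

Let $\gamma$ be Enriquez's map from $\mathfrak{grt}$ to $\mathfrak{oder}$. The Lie algebra $\widetilde{\mathfrak{grt}}_{ell}$ is generated by $\gamma(\mathfrak{grt})$ and the elements of $\mathfrak{oder}$ with $a\mapsto\operatorname{ad}_a^{2n}b$, for $n\ge0$.

As in [FKRS], we take the following facts from [S3]. They do not involve $\mathfrak{krv}$.

**(S)** The elements of $\mathfrak{ds}_{ell}$ are push-invariant and form a Lie subalgebra of $\mathfrak{oder}$. The map $\Gamma$ is an injective Lie homomorphism from the double shuffle Lie algebra $\mathfrak{ds}$ to $\mathfrak{ds}_{ell}$. Its composite with Furusho's embedding $\mathfrak{grt}\hookrightarrow\mathfrak{ds}$ [F] is $\gamma$.

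**Corollary 7** ([FKRS]). *There is a commutative diagram of injective Lie homomorphisms*
$$\begin{array}{ccccccc}
\mathfrak{grt}&\hookrightarrow&\mathfrak{ds}&\hookrightarrow&\mathfrak{krv}&&\\
\downarrow{\scriptstyle\gamma}&&\downarrow{\scriptstyle\Gamma}&&\downarrow{\scriptstyle\Phi}&&\\
\widetilde{\mathfrak{grt}}_{ell}&\subset&\mathfrak{ds}_{ell}&\subset&\mathfrak{krv}_{ell}&\subset&\mathfrak{oder}.
\end{array}$$
*The upper right arrow sends $\varphi$ to $E_{p,q}$ with $q=\varphi(-x-y,-y)$.*

*Proof.* The left square follows from (S), because $\operatorname{ad}_a^{2n}b\in\mathfrak{ds}_{ell}$ by definition. Lemma 5 gives $\mathfrak{ds}_{ell}\subset\mathfrak{krv}_{ell}$. The upper right arrow is an injective Lie homomorphism by [S1, S4, EF, Ka]. The right square commutes by Proposition 4. ∎

**Remark.** The upper right arrow need not be quoted, since it also follows from (S) and part 3 of the Main Theorem. The idea of obtaining specialness from genus one is due to Schneps [S4].

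Let $\varphi\in\mathfrak{ds}$, and let $D\in\mathfrak{ds}_{ell}\subset\mathfrak{krv}_{ell}$ correspond to $\Gamma(\varphi)$. By Proposition 4, $DZ=[\bar q,Z]$. Since $X$ is conjugate to $-Z$, we get $DX\in[X,A]$. Also $DX=-DZ=[\bar q,X+Y]$. So $w=[q,y]$ satisfies $\bar w=[X,v]$ for some $v\in A$. After subtracting a series in $X$, we may assume that $v$ has positive depth.

If $w\neq0$, let $r\ge2$ be its lowest depth. The depth-$r$ part of $[X,v]$ is a commutator with $a$, so (7) vanishes at $t_0=t_r$. Since $r\ge2$, so does $\widehat w$ in depth $r$. By Lemma 2, the depth-$r$ part of $w$ is $[x,p']$ for a Lie polynomial $p'$. Subtract it from $w$ and repeat.

This gives $[q,y]=[x,p]$, so $E_{p,q}\in\mathfrak{sder}$. Proposition 4 gives $\Phi(E_{p,q})=D$, and part 3 gives $E_{p,q}\in\mathfrak{krv}$. The arrow is $\Phi^{-1}\circ\Gamma$, which is an injective Lie homomorphism.
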